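\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RP}{\mathbb R^+}
\newcommand{\CC}{\mathbb C}
\newcommand{\Si}{\Sigma}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\ft}{\mathfrak t}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}

\title[Classification of Nahm pole solutions: a short proof]{A short proof of the classification of Nahm pole solutions on $S^1\times\Si\times\RP$}
\author{Claude}
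\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Mazzeo classified the solutions of the $\SU(n)$ Kapustin--Witten equations on $S^1\times\Si\times\RP$ with a Nahm pole at the boundary. We give a short proof, in which the maximum principle replaces the continuity method and the Donaldson functional on which their argument rests. We also correct the statement in genus one.
\end{abstract}

\maketitle

\section{Introduction}

Witten \cite{W} has proposed that the Jones polynomial counts solutions of the Kapustin--Witten (KW) equations \cite{KW} on $X\times\RP_y$. Here $X$ is a three-manifold, and the fields have a prescribed singularity, the Nahm pole, at $y=0$. Complete lists of solutions are rare. He and Mazzeo \cite{HM3} obtained one for $X=S^1\times\Si$, and this note gives a simpler proof of their result.

\begin{theorem}\label{main}
Let $n\ge2$, let $\Si$ be a closed Riemann surface of genus $g$ with any conformal metric, and fix a dreibein $e$. Count, up to unitary gauge, the $\SU(n)$ KW solutions on $S^1\times\Si\times\RP$ which have the Nahm pole $e/y$ and a flat $\SL(n,\CC)$ limit as $y\to\infty$.
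\begin{itemize}
\item[i)] If $g=0$, there are none.
\item[ii)] If $g=1$, exactly one has a unitary limit. When $\Si$ is flat this is the model solution $(\omega,e/y)$, and moreover no two solutions have the same limit.
\item[iii)] If $g>1$, the limits which occur are precisely the points of the Hitchin section, and each is the limit of exactly one solution.
\end{itemize}
\end{theorem}

The terms and the connection $\omega$ are defined in Sections 2 and 3. Parts i) and iii) are as in \cite[Theorem 1.1]{HM3}. Part ii) is stated there with no condition on the limit, and in that form it is false. On a flat torus, for each $c>0$, a classical solution of Nahm's equations gives the KW solution
\begin{equation}\label{example}
A=\omega,\qquad \Phi=c\coth(cy)\,\ft_1\,dx_1+\frac{c}{\sinh(cy)}\,(\ft_2\,dx_2+\ft_3\,dx_3).
\end{equation}
It has the Nahm pole $e/y$ and the flat limit $\omega+ic\,\ft_1dx_1$, so different values of $c$ are inequivalent; compare \cite{Sun}. One must therefore restrict the limit or prescribe it, and part ii) covers both readings in the flat setting of \cite{HM3}. The companion theorem of \cite{HM3} on knot singularities is not treated here.

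The proof in \cite{HM3} shows that solutions are $S^1$-invariant. It then quotes the Kobayashi--Hitchin correspondence of \cite{HM1,HM2}, where most of the work lies. In \cite{HM2} one builds a metric which solves the equation to infinite order at $y=0$ and runs a continuity method. Openness uses the theory of uniformly degenerate operators, closedness uses Morrey estimates, and uniqueness uses a Donaldson functional. The later existence results \cite{Dim,Sun} follow the same route. For the torus, \cite{HM3} needs a second Weitzenb\"ock formula.

We do not quote that correspondence, but prove what is needed directly. Solutions are limits of Dirichlet problems, starting from a metric whose error is merely bounded at $y=0$. The $C^0$ estimate, the Nahm pole asymptotics and uniqueness all come from one Bochner identity, with the barriers $y/(1+y)$, $y^{5/2}$ and $\delta y$. The Hitchin section appears, for every genus, on solving one linear ODE. We quote four general results, none of which asserts existence or uniqueness of Nahm pole solutions:
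\begin{itemize}
\item boundary regularity (Theorem \ref{reg}), which \cite{HM3} also uses and our existence proof does not;
\item nonabelian Hodge theory (Theorem \ref{nah});
\item solvability of the smooth Dirichlet problem (Theorem \ref{dir});
\item an interior estimate (Theorem \ref{int}).
\end{itemize}

Several ideas are borrowed. The identity of Section 4 is that of \cite{HM3}, modelled on \cite{MW2}; only its derivation is shortened. The fastest decaying parallel section comes from \cite{GW,HM2}. The Bochner identity is due to Donaldson and Simpson \cite{Sim}. It gives uniqueness in rank two in \cite{HM1}, where barriers are also used for a scalar equation. Exhaustion by Dirichlet problems, controlled by a scalar Poisson equation, is the method of \cite{NR,Ni}. A related exhaustion is applied to the Hitchin section over open surfaces in \cite{LM}.

\section{The Kapustin--Witten Equations and the Nahm Pole}

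\subsection{The Equations}
Give $X=S^1\times\Si$ and $M=X\times\RP$ the product metrics. Let $x_1$ be arclength on $S^1$. Local formulas on $\Si$ are written at the centre of a normal holomorphic coordinate $z=x_2+ix_3$, and $a,b,c\in\{1,2,3\}$. Our Laplacian $\Delta$ is the trace of the Hessian, and $\langle u,v\rangle=\Tr(uv^*)$ for matrices.

Let $E\to M$ be a Hermitian bundle of rank $n$ with trivialized determinant. The KW equations for an $\SU(n)$ connection $A$ and an $\mathfrak{su}(E)$-valued one-form $\Phi=\phi+\phi_y\,dy$ are $F_A-\Phi\wedge\Phi+\star_M d_A\Phi=0$ and $d_A^*\Phi=0$. In temporal gauge, with all operators taken on $X$, they read
\begin{equation}\label{flow}
\pa_yA=\star d_A\phi+[\phi_y,\phi],\qquad
\pa_y\phi=d_A\phi_y+\star(F_A-\phi\wedge\phi),\qquad
\pa_y\phi_y=d_A^*\phi .
\end{equation}

\subsection{The Boundary Conditions}
A \emph{dreibein} is an $\mathfrak{su}(E)$-valued one-form $e$ on $X$ whose components in an oriented orthonormal frame satisfy $[\ft_a,\ft_b]=\epsilon_{abc}\ft_c$ and act irreducibly on $E$. There is a unique $\SU(n)$ connection $\omega$ which, together with the Levi-Civita connection, makes $e$ parallel. Its curvature is $F_\omega=-\kappa\,\ft_1\,dx_2\wedge dx_3$, where $\kappa$ is the Gauss curvature of $\Si$.

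The holonomy of $\omega$ along $S^1$ commutes with the $\ft_a$, so it is an $n$-th root of unity $\zeta$. Twisting $E$ by a flat $\mathbb Z_n$ line bundle from $S^1$ does not affect the equations. We may therefore assume $\zeta=1$, and then $(E,e,\omega)$ is pulled back from $\Si$.

\begin{definition}
A \emph{Nahm pole solution} is a KW solution for which, in some gauge, $A=A_0+O(y^\epsilon)$ and $\Phi=e/y+O(y^{-1+\epsilon})$ as $y\to0$, with $A_0$ a connection on $X$ and $\epsilon>0$.

It has the \emph{flat limit} $A_\infty+i\phi_\infty$ if this connection is flat, $\phi_y$ is bounded for large $y$, and the restrictions of $(A,\phi)$ to $X\times\{y\}$ converge smoothly to $(A_\infty,\phi_\infty)$ modulo gauge as $y\to\infty$. The limit is \emph{unitary} if $\phi_\infty=0$.
\end{definition}

The solutions we construct converge in the stronger sense, that is, in a fixed temporal gauge.

\begin{theorem}[{\cite[\S2.3, Propositions 5.3 and 5.9]{MW1}; see also \cite[Theorem 2.2]{He}}]\label{reg}
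For a Nahm pole solution, in a suitable gauge, $A-\omega$ and $\Phi-e/y$ are polyhomogeneous at $y=0$ and of order at most $y|\log y|^N$ for some $N$. In particular, they and all their derivatives along $X$ are $O(y^{3/4})$.
\end{theorem}

\subsection{The Vanishing of $\phi_y$}

\begin{lemma}\label{max}
Let $f\ge0$ be subharmonic on $X\times\RP$ or $\Si\times\RP$. If $f\to0$ uniformly as $y\to0$, and $f=o(y)$ uniformly as $y\to\infty$, then $f=0$.
\end{lemma}

\begin{proof}
The maximum principle gives $f\le\delta y$ for every $\delta>0$.
\end{proof}

Differentiating the last equation in \eqref{flow} and substituting the other two gives the well-known formula
\[
\pa_y^2\phi_y+\sum_a\na_a\na_a\phi_y=-\sum_a[\phi_a,[\phi_a,\phi_y]].
\]
Hence $|\phi_y|^2$ is subharmonic. By Theorem \ref{reg} and Lemma \ref{max}, $\phi_y=0$ for every Nahm pole solution with a flat limit. From now on $\Phi=\phi$.

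\section{The Extended Bogomolny Equations}

\subsection{Hermitian--Yang--Mills Structure}
For fields pulled back from $\Si\times\RP$, set as in \cite{W,GW}
\[
\D_1=\na_2+i\na_3,\qquad \D_2=\beta=\phi_2-i\phi_3,\qquad \D_3=\na_y-i\phi_1,\qquad \vp=\beta\,dz .
\]
Each $\D_j$ has the form $P+iP'$ with $P,P'$ formally skew-adjoint, and we put $\D_j^\dagger=-P+iP'$. Then \eqref{flow} becomes the \emph{extended Bogomolny equations} (EBE)
\begin{equation}\label{ebe}
[\D_j,\D_k]=0,\qquad
\Omega:=\sum_j[\D_j,\D_j^\dagger]=2i\big(F_{23}-[\phi_2,\phi_3]-\na_y\phi_1\big)=0 .
\end{equation}
The commutation relations say that each slice $\Si\times\{y\}$ carries a Higgs bundle $(\bar\pa_A,\vp)$, and that $\D_3$ identifies these with one another.

Conversely, take a Higgs bundle with $\Tr\vp=0$ and trivial determinant, and put $\D_3=\pa_y$. A Hermitian metric $H$ on it over $\Si\times\RP$, with $\det H=1$, determines the adjoints $\D_j^\dagger$ and hence fields $(A,\phi)$. In a holomorphic frame independent of $y$, the remaining equation is
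\begin{equation}\label{omega}
\Omega_H=-4\pa_{\bar z}(H^{-1}\pa_zH)-\pa_y(H^{-1}\pa_yH)+[\beta,H^{-1}\beta^*H]=0 .
\end{equation}

\begin{lemma}\label{bochner}
Let $H_0$ and $H=H_0h$ be two metrics for the same operators $\D_j$, with $\Omega_H=0$. Use the norms and the fields $\na,\phi_a$ of $H_0$, and let $\|h\|$ be the largest eigenvalue of $h$. Then
\begin{align}
\Delta\log\Tr h&\ge-|\Omega_{H_0}|,\label{b1}\\
\Delta\Tr h&\ge\|h\|^{-1}\Big(|\na h|^2+\sum_a|[\phi_a,h]|^2\Big)+\Tr(h\,\Omega_{H_0}).\label{b2}
\end{align}
\end{lemma}

\begin{proof}
Let $u$ be a section killed by every $\D_j$. For $\D_j=P+iP'$ we have
\[
(P^2+P'^2)u=-\tfrac12[\D_j,\D_j^\dagger]u,\qquad |Pu|=|P'u|=\tfrac12|\D_j^\dagger u|.
\]
Summing over $j$ gives the first of the formulas
\[
\Delta|u|^2=\sum_j|\D_j^\dagger u|^2-\langle\Omega u,u\rangle,\qquad
\big|d|u|^2\big|^2=|\langle u,\D_1^\dagger u\rangle|^2+|\langle u,\D_3^\dagger u\rangle|^2,
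\]
and the second is the Leibniz rule. Take for $u$ the identity map, viewed as a homomorphism from the bundle with metric $H_0$ to the bundle with metric $H$. Then
\[
|u|^2=\Tr h,\qquad \langle\Omega u,u\rangle=-\Tr(h\,\Omega_{H_0}),\qquad |\D_j^\dagger u|=|h^{-1/2}[\D_j^\dagger,h]|,
\]
where the last adjoint is that of $H_0$. Cauchy--Schwarz gives \eqref{b1}. Since $[P,h]$ and $[P',h]$ are Hermitian, $|[\D_j^\dagger,h]|^2=|[P,h]|^2+|[P',h]|^2$. This gives \eqref{b2}.
\end{proof}

Adjoin an auxiliary circle with coordinate $t$, and use $y+it$ as a complex coordinate. Then \eqref{omega} is the Hermitian--Einstein equation for $t$-invariant metrics on a Higgs bundle over a K\"ahler surface. This lets us quote two standard facts.

\begin{theorem}[{\cite{Don}; for Higgs bundles, \cite[Theorem 5.1]{ZZZ}}]\label{dir}
On a Higgs bundle over a compact K\"ahler manifold with nonempty boundary, every smooth boundary metric extends uniquely to a Hermitian--Einstein metric with Einstein constant zero.
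\end{theorem}

By uniqueness, $t$-invariant boundary data give a $t$-invariant solution. So the Dirichlet problem for \eqref{omega} on $\Si\times[y_0,y_1]$ is uniquely solvable.

\begin{theorem}[{\cite[Proposition 1]{BS}; see also \cite[Theorem C.1]{JW}}]\label{int}
Let $H$ solve \eqref{omega} on a unit coordinate ball, with the metric on $\Si$ ranging over a $C^\infty$-compact family. If the matrices $H$, $H^{-1}$ and $\beta$ are bounded by $C$, then each derivative of $H$ on the ball of half the radius is bounded in terms of $C$.
\end{theorem}

Indeed, the equation bounds the mean curvature of $H$, the cited estimate then bounds $H$ in $C^{1,\alpha}$, and Schauder theory gives the rest.

\subsection{Higgs Bundles and the Hitchin Section}
Let $\E$ be the boundary bundle on $\Si$, with the holomorphic structure given by $\omega$. Put
\[
J=i\ft_1,\qquad \nu=(\ft_2-i\ft_3)\,dz,\qquad m=\tfrac{n-1}2 .
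\]
Both $J$ and $\nu$ are parallel, $J$ has eigenvalues $m,m-1,\dots,-m$, and $[J,\nu]=-\nu$. Let $L$ be the top eigenline of $J$ and $K$ the canonical bundle. Then $\nu^k$ identifies $LK^{-k}$ with the eigenline for $m-k$, so
\begin{equation}\label{split}
\E=L\oplus LK^{-1}\oplus\dots\oplus LK^{1-n},\qquad L^n\cong K^{n(n-1)/2}.
\end{equation}
For $q=(q_2,\dots,q_n)\in\bigoplus_{j=2}^nH^0(K^j)$, regard $q_j$ as a map $LK^{1-n}\to LK^{j-n}\otimes K$, and form the companion matrix $\vp_q=\nu+\sum_jq_j$. Its characteristic polynomial is $\lambda^n-\sum_j q_j\lambda^{n-j}$. The term $q_j$ raises the eigenvalue of $J$ by $j-1$. Hence
\begin{equation}\label{conj}
y^J\vp_q\,y^{-J}=\nu/y+O(y),\qquad y^J\circ\pa_y\circ y^{-J}=\pa_y-J/y .
\end{equation}

\begin{theorem}[\cite{Hit1,Sim,Cor,Hit2}]\label{nah}
An $\SL(n,\CC)$ Higgs bundle on $\Si$ has a $y$-independent solution of \eqref{omega} if and only if it is polystable. Passing to $A+i\phi$ identifies isomorphism classes of polystable Higgs bundles with those of completely reducible flat connections. If $g>1$, every $(\E,\vp_q)$ is stable.
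\end{theorem}

For $g>1$ let $H_q$ be the solution of determinant one on $(\E,\vp_q)$. The resulting flat connections, pulled back to $X$, form the \emph{Hitchin section}.

\subsection{Holomorphic Data and Uniqueness}
A Nahm pole solution of the EBE is one whose pullback to $M$ is a Nahm pole solution.

\begin{proposition}\label{data}
For every Nahm pole solution of the EBE there are a tuple $q$ and an isomorphism $\Psi:\E\to E$ over $\Si\times\RP$ which carries $(\bar\pa,\vp_q,\pa_y)$ to $(\bar\pa_A,\vp,\D_3)$. In the gauge of Theorem \ref{reg}, it satisfies $\det\Psi=1$ and $\Psi y^{-J}\to1$ as $y\to0$.
\end{proposition}

\begin{proof}
In that gauge $\D_3=\pa_y-J/y+R$, where $R=O(y^{3/4})$ in each $C^\ell(\Si)$. Let $\iota:L\to\E$ be the inclusion, and consider the Volterra equation
\[
v(y)=\iota-\int_0^y(t/y)^{m-J}R(t)\,v(t)\,dt .
\]
Since $m-J\ge0$, the factor $(t/y)^{m-J}$ has norm at most one, and it is parallel along $\Si$. Picard iteration therefore converges in each $C^\ell(\Si)$ and gives $v=\iota+O(y)$. The map $s=y^mv:L\to E$ satisfies $\D_3s=0$, and extends to all $y$ by parallel transport.

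Any solution of $\D_3u=0$ obeys $\pa_y|u|\le(m/y+|R|)|u|$. So it vanishes if $u=o(y^m)$ as $y\to0$. This applies to $u=\bar\pa_As$, because $\D_1$ commutes with $\D_3$ and $\bar\pa_\omega\iota=0$. Thus $s$ is holomorphic.

Using \eqref{split}, define $\Psi(\nu^kl)=\vp^ks(l)$ for $l\in L$ and $0\le k\le n-1$. This map is holomorphic and $\D_3$-parallel. Since $y\vp\to\nu$, we have $y^{k-m}\Psi(\nu^kl)\to\nu^kl$, that is, $\Psi y^{-J}\to1$. As $\D_3$ is trace-free, $\det\Psi$ is independent of $y$, so it equals $1$. Finally, the Cayley--Hamilton theorem shows that $\Psi^{-1}\vp\Psi$ is a companion matrix $\vp_q$.
\end{proof}

Note that $q$ is read off from the characteristic polynomial of $\vp$ on any slice.

\begin{proposition}\label{unique}
Two Nahm pole solutions of the EBE with the same $q$, for both of which $\phi_1\to0$ as $y\to\infty$, are gauge equivalent.
\end{proposition}

\begin{proof}
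Use primes for the second solution. The map $u=\Psi'\Psi^{-1}$ intertwines the $\D_j$, has determinant one, and tends to $1$ as $y\to0$. By the arithmetic-geometric mean inequality, $f=\log(|u|^2/n)\ge0$, with equality only where $u$ is unitary. By \eqref{b1} with $h=u^*u$, the function $f$ is subharmonic. Also
\begin{equation}\label{growth}
\na_yu=i\phi_1'u-u\,i\phi_1=o(|u|)\qquad\text{as }y\to\infty,
\end{equation}
so $f=o(y)$. Lemma \ref{max} shows that $u$ is unitary. It then intertwines the $\D_j^\dagger$ as well, and hence the fields.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{exist}
Suppose that $g>1$ and $q$ is arbitrary, or that $g=1$ and $q=0$. Then there is a Nahm pole solution of the EBE with this $q$ which converges in temporal gauge as $y\to\infty$. Its limit is the flat connection of $(\E,\vp_q)$ if $g>1$, and is flat and unitary if $g=1$.
\end{proposition}

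\begin{proof}
We solve \eqref{omega} on $(\E,\vp_q)$, writing metrics as positive endomorphisms relative to the boundary metric of $\E$.

\smallskip
\emph{Step 1: a reference metric.} For $y\le1$ let $H_0=y^{2J}$. By \eqref{conj}, the isometry $y^J$ carries its fields to
\begin{equation}\label{ref}
A=\omega,\qquad\phi=e/y+O(y),\qquad \phi_1=\ft_1/y .
\end{equation}
The terms of order $y^{-2}$ in \eqref{ebe} cancel, so $\Omega_{H_0}$ is bounded for $y\le 1$.

For $y\ge2$ and $g>1$, let $H_0=H_q$. For $y\ge2$ and $g=1$, let $H_0=e^{2wJ}$ for a function $w$. Then
\[
\Omega_{H_0}=-2(\Delta w+e^{-2w}+\kappa)J .
\]
Solve $\Delta f=-\kappa$ on $\Si$, choosing the additive constant so that $e^{-2f}$ has mean one. Then solve $\Delta f_1=1-e^{-2f}$. The choice $w=\log y+f+y^{-2}f_1$ gives $\Omega_{H_0}=O(y^{-4})$.

Interpolate over $1\le y\le2$, keeping $\det H_0=1$ and, if $g=1$, the form $e^{2wJ}$. In all cases
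\[
|\Omega_{H_0}|\le C(1+y)^{-3}.
\]

\emph{Step 2: a solution.} Let $H_k=H_0h_k$ solve \eqref{omega} on $\Si\times[1/k,k]$, with $h_k=1$ on the boundary. Taking traces shows that $\log\det h_k$ is harmonic, so $\det h_k=1$. Since $\Delta\frac y{1+y}=-2(1+y)^{-3}$, inequality \eqref{b1} and the maximum principle give
\begin{equation}\label{c0}
0\le\log\frac{\Tr h_k}{n}\le\frac{Cy}{1+y}.
\end{equation}
In particular $h_k$ and $h_k^{-1}$ are uniformly bounded.

Around a point at height $y$, take a ball of radius $r=c\min(y,1)$, with $c$ small and fixed. Dilate it to unit size, which replaces $\beta$ by $r\beta$. Take a holomorphic frame adapted to \eqref{split}, and multiply its vectors by constants so that they have unit $H_0$-length at the centre. In this frame $H_0$, $H_0^{-1}$ and $r\beta$ are bounded with all derivatives, uniformly in the centre. Theorem \ref{int} thus applies uniformly to the $H_k$. A subsequence converges locally smoothly to a solution $H=H_0h$ on $\Si\times\RP$. It satisfies $\det h=1$, the bound \eqref{c0}, and
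\begin{equation}\label{ck}
|\na^jh|\le C_j\min(y,1)^{-j}\qquad(j\ge0).
\end{equation}

Put $\sigma=\Tr h-n$, and let $h^\circ$ be the trace-free part of $h$. Because $h$ is bounded and has determinant one, $\sigma$, $|h^\circ|^2$ and $|h-1|^2$ are comparable. As $h\to1$ we have $|h^\circ|^2=(2+o(1))\sigma$.

\smallskip
\emph{Step 3: the Nahm pole.} By \eqref{c0}, $\sigma=O(y)$ as $y\to0$. Under the $\ft_a$, the trace-free matrices split into representations of spin $1,\dots,n-1$. Hence $\sum_a|[\ft_a,h^\circ]|^2\ge2|h^\circ|^2$. Also $|\Tr(h\,\Omega_{H_0})|=|\Tr(h^\circ\Omega_{H_0})|\le Cy^{1/2}$. So \eqref{b2} and \eqref{ref} give, for $y\le y_0$ with $y_0$ small,
\[
\Delta\sigma\ge 3.9\,y^{-2}\sigma-Cy^{1/2}.
\]
Now $\Delta y^{5/2}=3.75\,y^{1/2}$. For a large constant $B$, the function $\tilde\sigma=\sigma-By^{5/2}$ therefore satisfies $\Delta\tilde\sigma\ge3.9\,y^{-2}\tilde\sigma$. It is negative at $y=y_0$ and tends to zero as $y\to0$. It cannot have a positive maximum, so $\sigma\le By^{5/2}$ and $h-1=O(y^{5/4})$.

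Interpolating between this bound and \eqref{ck} on the dilated balls gives $\na h=O(y^{1/5})$. The isometry $h^{1/2}:(\E,H)\to(\E,H_0)$ carries $\D_j$ to
\[
\D_j+h^{1/2}[\D_j,h^{-1/2}]=\D_j+O(y^{1/5}).
\]
By \eqref{ref}, the fields of $H$ are $A=\omega+O(y^{1/5})$ and $\phi=e/y+O(y^{1/5})$, as required.

\smallskip
\emph{Step 4: the limit.} Suppose $g>1$, and put $S(y)=\int_\Si\sigma$ for $y\ge2$. A stable Higgs bundle has no nonzero trace-free endomorphisms. By Rellich's lemma, the form $\int_\Si\big(|\na v|^2+\sum_a|[\phi_a,v]|^2\big)$ therefore dominates a multiple of $\int_\Si|v|^2$ on trace-free Hermitian $v$. Integrating \eqref{b2} over $\Si$ gives $S''\ge\mu^2S$ for some $\mu>0$. As $S$ is bounded, $S=O(e^{-\mu y})$. By \eqref{ck} and interpolation, $h-1$ decays exponentially with all derivatives. So the fields converge exponentially to those of $H_q$. In particular $A_y$ is integrable, and convergence holds in temporal gauge.

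Suppose $g=1$. For real $\theta$, the automorphism $e^{i\theta J}$ preserves $H_0$ and multiplies $\nu$ by a phase. It thus preserves each Dirichlet problem, and by uniqueness $h$ is diagonal. By \eqref{omega}, the entries of $\eta=\log h$ satisfy $\Delta\eta=O(y^{-2})$ as $y\to\infty$. Every limit of translates of $\eta$ is then bounded and harmonic on $\Si\times\mathbb R$, hence constant. By \eqref{ck}, $d\eta\to0$ with all derivatives. In the diagonal gauge $H^{1/2}$ we have $A_y=0$ and $\phi\to0$. Finally, $A$ converges to the Chern connection of $e^{2fJ}$, which is flat because $\Delta f+\kappa=0$.
\end{proof}

\section{A Weitzenb\"ock Identity and $S^1$-invariance}

\subsection{The Identity}
Write $\phi=\phi_1dx_1+\phi_\Si$, and define the gauge-invariant function
\[
Q(y)=\int_{X\times\{y\}}\langle\star F_A,\phi_\Si\rangle .
\]

\begin{lemma}\label{mono}
For a solution of \eqref{flow} with $\phi_y=0$,
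\[
Q'(y)=\int_{X\times\{y\}}|F_{1y}|^2+|F_{12}|^2+|F_{13}|^2+|\na_1\phi|^2 .
\]
\end{lemma}

\begin{proof}
Sum over $j=2,3$ throughout. Since $\pa_yF_A=d_A\pa_yA$ and $\star d_A$ is symmetric,
\begin{align*}
Q'&=\int\langle d_A\phi,d_A\phi_\Si\rangle+\langle\star F_A,\pa_y\phi_\Si\rangle\\
&=\int|F_{1y}|^2+\langle\na_1\phi_j-\na_j\phi_1,\na_1\phi_j\rangle+\langle F_{1j},F_{1j}-[\phi_1,\phi_j]\rangle .
\end{align*}
The vector field $\pa_1$ is parallel, so $\na_j\na_1\phi_j=\na_1\na_j\phi_j+[F_{j1},\phi_j]$. Also $\na_j\phi_j=-\na_1\phi_1$. Integrating by parts,
\[
-\int\langle\na_j\phi_1,\na_1\phi_j\rangle=\int\langle\phi_1,\na_j\na_1\phi_j\rangle=\int|\na_1\phi_1|^2+\langle F_{1j},[\phi_1,\phi_j]\rangle .
\]
The two commutator terms cancel.
\end{proof}

\subsection{$S^1$-invariance}

\begin{theorem}\label{inv}
Every Nahm pole solution with a flat limit is gauge equivalent to the pullback of a solution of the EBE.
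\end{theorem}

\begin{proof}
Near $y=0$, write $F_A=F_\omega+d_\omega a+a\wedge a$ and $\phi=e/y+b$ on each slice, with $a$ and $b$ as in Theorem \ref{reg}. The term $\star F_\omega$ is a multiple of $dx_1$ and does not contribute to $Q$. Since $e_\Si$ is parallel, $\int\langle\star d_\omega a,e_\Si\rangle=0$. What remains is $O(y^{1/2})$, so $Q\to0$ as $y\to0$.

The flat limit is a stationary solution of \eqref{flow}. Lemma \ref{mono} applied to it gives $F_{12}=F_{13}=0$ there. Hence $Q\to0$ as $y\to\infty$ as well. Since $Q'\ge0$, we conclude that
\begin{equation}\label{van}
F_A(\pa_1,\cdot)=0,\qquad\na_1\phi=0\qquad\text{on }M .
\end{equation}
The holonomy of $A$ along $S^1$ is therefore parallel and commutes with $\phi$. For small $y$ the $\phi_a$ act irreducibly, so this holonomy is a constant scalar. It equals $1$ because $A\to\omega$ as $y\to0$. By \eqref{van}, parallel transport along $S^1$ identifies the solution with the pullback of its restriction to $\{x_1=0\}$.
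\end{proof}

\section{Classification}

Take a Nahm pole solution with a flat limit. By Theorem \ref{inv} it comes from the EBE, so Proposition \ref{data} attaches to it $q$ and $\Psi$. The limit also satisfies \eqref{van} and has trivial holonomy along $S^1$, so it too is pulled back from $\Si$. Its flatness then says two things. First, its Higgs bundle $(\E_\infty,\vp_\infty)$ solves Hitchin's equations, and so is polystable of degree zero. Second, its component $\phi_{1,\infty}$ is parallel and commutes with $\vp_\infty$.

\begin{lemma}\label{lim}
Every nonzero $\vp_q$-invariant holomorphic subbundle $V\subset\E$ admits a nonzero morphism of Higgs bundles to $(\E_\infty,\vp_\infty)$.
\end{lemma}

\begin{proof}
Restrict $\Psi$ to $V$ on the slice at height $y$, in the gauge in which the fields converge, and scale it to have $L^2$ norm one. These maps solve $\bar\pa$-equations whose coefficients converge smoothly as $y\to\infty$. By elliptic estimates a subsequence converges smoothly. The limit has norm one, is holomorphic, and intertwines the Higgs fields.
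\end{proof}

We now prove the three parts of Theorem \ref{main}.

\subsection{Case 1: $g=0$}
Here $q=0$, so the line bundle $V=LK^{1-n}=\ker\nu$ is invariant. By \eqref{split} it has degree $n-1>0$. Lemma \ref{lim} then produces an invariant line subbundle of positive degree in $\E_\infty$, which contradicts polystability. So there is no solution. \qed

\subsection{Case 2: $g=1$}
A unitary limit forces $q=0$ and $\phi_1\to0$. By Propositions \ref{exist} and \ref{unique}, there is exactly one solution with such a limit.

Now let $\Si$ be flat. Then $(\omega,e/y)$ is a solution with unitary limit, so it is the one just found. It remains to show that an arbitrary solution is determined by its limit.

The proof of \eqref{van} now applies to each of the parallel fields $\pa_1,\pa_2,\pa_3$. So any solution has $A=\omega$ in temporal gauge, and the $\phi_a$ are matrix functions of $y$ which solve Nahm's equations. Their limit is, up to conjugation, a commuting triple $(\tau_a)$.

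Suppose two solutions have the same limit. Nahm's equations are invariant under rotations of the triple $(\phi_a)$, so we may rotate both solutions and the dreibein by the same element of $\mathrm{SO}(3)$. After a generic rotation, $\tau_2-i\tau_3$ separates the joint eigenspaces of the $\tau_a$. Then $i\tau_1=p(\tau_2-i\tau_3)$ for some polynomial $p$. It follows that
\[
i\phi_1=p(\beta)+o(1),\qquad i\phi_1'=p(\beta')+o(1)\qquad\text{as }y\to\infty .
\]
The two solutions have the same $q$, and $u=\Psi'\Psi^{-1}$ satisfies $p(\beta')u=u\,p(\beta)$. So \eqref{growth} still holds, and the proof of Proposition \ref{unique} shows that they are gauge equivalent. \qed

\subsection{Case 3: $g>1$}
Apply Lemma \ref{lim} with $V=\E$. A nonzero morphism from a stable Higgs bundle to a polystable one of the same rank and degree is an isomorphism. Hence $(\E_\infty,\vp_\infty)\cong(\E,\vp_q)$. Then $\phi_{1,\infty}$ is a trace-free endomorphism of a stable Higgs bundle, so it vanishes. The limit is therefore the point $q$ of the Hitchin section.

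Conversely, Proposition \ref{exist} realizes every point of the section as a limit. Two solutions with the same limit have the same $q$, and both have $\phi_1\to0$. By Proposition \ref{unique} they are gauge equivalent. \qed

\begin{remark}
Up to gauge, a dreibein amounts to the pair $(L,\zeta)$. All $n^{2g}$ roots $L$ in \eqref{split} and all $n$ values of $\zeta$ occur. If $e$ is allowed to vary, the limits in part iii) therefore fill out all $n^{2g}$ Hitchin sections, together with their central twists along $S^1$. The limit determines $\zeta$, and it determines $L$ as the line subbundle of $\E$ of maximal degree. So the uniqueness in part iii) holds even when $e$ is not fixed in advance.
\end{remark}

\end{document}
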